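\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\newcommand{\kg}{\mathfrak{g}}
\newcommand{\ka}{\mathfrak{a}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\ku}{\mathfrak{u}}
\newcommand{\ksl}{\mathfrak{sl}}
\newcommand{\hv}{\mathbf{h}^\vee}
\newcommand{\af}{\mathbf{a}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fW}{{}^f W}
\newcommand{\fWf}{{}^f W^f}
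\newcommand{\uN}{\underline{N}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title{On the length and the Noetherian property of universal affine vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V^k(\kg)$ be the universal affine vertex algebra of a complex simple Lie algebra $\kg$ at a non-critical level $k$. Gorelik and Kac decided when it has length one. In this paper we decide when it has finite length, and we show that this happens exactly when all its ideals are finitely generated. If $V^k(\kg)$ is not simple, the length is finite only in types $\mathsf A_1$, $\mathsf A_2$, $\mathsf G_2$, and in types $\mathsf B_n$, $\mathsf C_3$, $\mathsf F_4$ when $k+\hv=1/q$ with $q$ odd. We also compute the depth of the Jantzen filtration, and we obtain non-Noetherian principal $W$-algebras.
\end{abstract}

\tableofcontents

\section{Introduction}

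Let $\kg$ be a complex simple Lie algebra with dual Coxeter number $\hv$ and lacing number $r^\vee$. Let $V^k(\kg)$ be its universal affine vertex algebra at level $k$. We always assume that $\kappa:=k+\hv$ is non-zero. The ideals of $V^k(\kg)$ are then its submodules over the affine Lie algebra $\widehat\kg$. Gorelik and Kac \cite{GK07} proved that $V^k(\kg)$ has length greater than one if and only if
\begin{equation}\label{nonsimple}
r^\vee\kappa\in\QQ_{>0}\setminus\{1/m: m\in\ZZ_{\geq1}\}.
\end{equation}
They also proved that, for $k\in\ZZ_{\geq0}$, the length is two only when $\kg=\ksl_2$ \cite{GK07,GK23}.

The maximal ideal is now well understood. Jiang and Song \cite{JS25} extracted the weights of its lowest singular vectors from the Gorelik--Kac determinant when $\kg$ is simply-laced. Very recently it was shown to be finitely generated for all $\kg$ and $k$, and its generators were determined \cite{Max26,Jin26}. These results leave two basic questions about the other ideals. Is every ideal finitely generated? Does $V^k(\kg)$ have finite length? To our knowledge neither has been answered in general.

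Our first purpose is to answer both questions for all $\kg$ and all non-critical levels.

\begin{theorem}\label{main1}
The following conditions are equivalent.
\begin{enumerate}
\item $V^k(\kg)$ has finite length.
\item Every ideal of $V^k(\kg)$ is finitely generated.
\item The ideals of $V^k(\kg)$ satisfy the descending chain condition.
\item One of the following holds:
\begin{enumerate}
\item $V^k(\kg)$ is simple, that is, \eqref{nonsimple} fails;
\item $\kg$ is of type $\mathsf A_1$, $\mathsf A_2$ or $\mathsf G_2$;
\item $\kg$ is of type $\mathsf B_n$ $(n\geq2)$, $\mathsf C_3$ or $\mathsf F_4$, and $\kappa=1/q$ for an odd positive integer $q$.
\end{enumerate}
\end{enumerate}
\end{theorem}

For example, $V^1(\ksl_4)$, $V^{-2}(\ksl_4)$ and $V^1(\mathsf E_8)$ all contain ideals that are not finitely generated.

The proof starts from the method of \cite{JS25}. There the terms of the Jantzen sum formula are paired by reflections, and the first layer that survives the cancellation is read off. We apply the same reflections to all layers at once. The sum formula becomes a constant minus a sum of theta series, and the constant is the depth of the filtration. Suppose that $\kappa\in\QQ_{>0}$. For a root $\alpha$, let $p_\alpha$ be the numerator of $2\kappa/(\alpha|\alpha)$ in lowest terms, and put
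\begin{equation}\label{defd}
d=\#\{\alpha\in\Delta^+:\ p_\alpha\nmid(\rho|\alpha^\vee)\}.
\end{equation}

\begin{theorem}\label{main2}
Let $\kappa\in\QQ_{>0}$. The Jantzen filtration of $V^k(\kg)$ satisfies $\cF^d\neq0$ and $\cF^{d+1}=0$.
\end{theorem}

This gives the equivalence of (1), (2) and (3) in Theorem \ref{main1}. The number $d$ also governs the length. Through the Kashiwara--Tanisaki character theorem \cite{KT00}, the level determines a nilpotent orbit, and this orbit has dimension $2d$. We show that $V^k(\kg)$ has finite length if and only if only finitely many simple perverse coherent sheaves on the orbit closure have invariant cohomology. The dictionary with coherent sheaves is due to Arkhipov and Bezrukavnikov \cite{AB09,Bez06,Bez09}. We then construct infinitely many such sheaves on each orbit that covers the minimal orbit, except in types $\mathsf A_2$ and $\mathsf G_2$.

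Our second purpose is to transfer the result to the universal principal $W$-algebras $\mathcal W^\ell(\kg)$.

\begin{theorem}\label{main3}
Let $\kg$ be simply-laced and different from $\ksl_2$ and $\ksl_3$. Let $\ell+\hv=p/q$ with coprime integers $p,q\geq2$. Then $\mathcal W^\ell(\kg)$ has an ideal that is not finitely generated. In particular it has infinite length.
\end{theorem}

We mention the closest earlier work. Lusztig \cite{Lu97} found that the $W$-graph of type $\widetilde{\mathsf B}_2$ is not locally finite, and our infinite families are a phenomenon of the same kind. Coulembier \cite[Theorem 3.5.3]{Co18} identified the submodules of a vacuum module with the tensor ideals of quantum tilting modules. These ideals were studied further by Coulembier, Etingof and Ostrik \cite{CEO25}. For rank two at admissible levels, the relevant multiplicities can be read off from known tilting characters, and we claim no novelty in those cases. The cell attached to a level in Section 4 was studied by Shan, Yan and Zhao \cite{SYZ25}.

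The paper has the following plan. Section 2 collects the results that we quote. Section 3 contains the proof of Theorem \ref{main2}. In Section 4 we reduce Theorem \ref{main1} to a question on the nilpotent cone. That question is answered in Section 5 for types $\mathsf A_1$, $\mathsf A_2$, $\mathsf G_2$, and in Section 6 for the other types. Theorem \ref{main3} is proved in Section 7. The appendix contains an elementary estimate of $d$.

\section{Preliminaries}

\subsection{Affine Lie algebras and vacuum modules}

Let $\Delta\supset\Delta^+$, $Q$, $W$ and $\rho$ be the roots, positive roots, root lattice, Weyl group and Weyl vector of $\kg$. Long roots have square length $2$. Put $b_\alpha=(\rho|\alpha^\vee)$.

We write $M(\lambda)$ and $L(\lambda)$ for the Verma and simple $\widehat\kg$-modules of highest weight $\lambda$, and $w\circ\lambda=w(\lambda+\widehat\rho)-\widehat\rho$. For a dominant integral weight $\mu$ of $\kg$, let $E_\mu$ be the simple $\kg$-module and $V^k(\mu)$ the Weyl module of level $k$ induced from it. The Sugawara operator $L_0$ acts on $E_\mu$ by
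\[
c_\mu=\frac{(\mu|\mu+2\rho)}{2\kappa}.
\]
We abbreviate $V=V^k(\kg)=V^k(0)$. For a subquotient $U$ of $V$ put $\chi_U(t)=\operatorname{tr}_Ut^{L_0}$, which converges for $0<t<1$.

If $\kappa\notin\QQ_{>0}$, then $V$ is simple by \eqref{nonsimple}. From now on $\kappa=p/q$ with coprime $p,q\in\ZZ_{\geq1}$. If $r^\vee\mid q$, then $p_\alpha=p$ for all $\alpha$. Otherwise $p_\alpha=p$ for long roots and $p_\alpha=r^\vee p$ for short roots. Hence $R=\{p_\alpha\alpha:\alpha\in\Delta\}$ is a root system, similar to $\Delta$ in the first case and to $\Delta^\vee$ in the second. Let $G$ be the adjoint group with root system $R$, and let $\ka$ be its Lie algebra. The integral Weyl group of $k\Lambda_0$ is the affine Weyl group $W_a=W\ltimes\ZZ R$, and $W$ is a standard parabolic subgroup of it.

\subsection{Jantzen filtration and sum formula}

Let $V=\cF^0\supset\cF^1\supset\cdots$ be the Jantzen filtration. Its terms are ideals with zero intersection, and each $\cF^r/\cF^{r+1}$ carries a non-degenerate contravariant form \cite{Ja77,GK07}. For an integral weight $\xi$ of $\kg$, put
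\[
\phi(\xi)=t^{(\|\xi\|^2-\|\rho\|^2)/2\kappa}\prod_{\beta\in\Delta^+}\frac{(\xi|\beta)}{(\rho|\beta)}.
\]
Then $\phi(w\xi)=(-1)^{\ell(w)}\phi(\xi)$ for $w\in W$. We use the sum formula of \cite{GK07}, in the form recalled in \cite[Section 3]{JS25}. After specializing characters to $t^{L_0}$, it reads
\begin{equation}\label{sumformula}
\sum_{r\geq1}\frac{\chi_{\cF^r}(t)}{\chi_V(t)}=\sum_{(\alpha,a,m)}\phi(\rho-a\alpha).
\end{equation}
The sum runs over $\alpha\in\Delta$ and $a,m\in\ZZ_{\geq1}$ such that $m\kappa+(\rho|\alpha)=a(\alpha|\alpha)/2$.

\subsection{Kazhdan--Lusztig polynomials and cells}

We follow the normalization of \cite{So97}. The Hecke algebra $\mathcal H$ of $W_a$ has the standard basis $H_w$ and the Kazhdan--Lusztig basis $C_w$, with $C_s=H_s+v$. Let $\mathcal R(w)$ be the right descent set of $w$. Write $C_yC_z=\sum_wh_{y,z,w}C_w$, and let $\af$ be Lusztig's function. We need the following facts \cite{LuC,Lu03}.
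\begin{itemize}
\item[(C1)] $h_{y,z,w}$ lies in $\ZZ_{\geq0}[v^{\pm1}]$, is invariant under $v\mapsto v^{-1}$, and has degree at most $\af(w)$.
\item[(C2)] If $h_{y,z,w}\neq0$, then $w\leq_Ry$, $w\leq_Lz$, $\mathcal R(w)\supset\mathcal R(z)$, and $\af(w)\geq\max\{\af(y),\af(z)\}$. If the degree equals $\af(w)$, then $\af(y)=\af(z)=\af(w)$.
\item[(C3)] If $w_I$ is the longest element of a finite standard parabolic subgroup $W_I$, and $I\subset\mathcal R(y)$, then $\af(y)\geq\ell(w_I)$.
\end{itemize}

\begin{lemma}\label{locfin}
For fixed $z$ and $w$, only finitely many $y$ satisfy $\af(y)=\af(w)$ and $h_{y,z,w}\neq0$.
\end{lemma}

\begin{proof}
Let $\gamma_{y,u,w^{-1}}$ be the coefficient of $v^{\af(w)}$ in $h_{y,u,w}$. When $\af(y)=\af(w)$, we have
\[
h_{y,z,w}=\sum_{\mathbf d,u}h_{\mathbf d,z,u}\,\gamma_{y,u,w^{-1}}
\]
by \cite[18.9]{Lu03}. Here $\mathbf d$ runs over the finite set of distinguished involutions, and $\af(u)=\af(\mathbf d)$. So $u$ runs over a finite set independent of $y$. Since $\gamma_{y,u,w^{-1}}=\gamma_{u,w^{-1},y}$, the element $C_{y^{-1}}$ occurs in one of the finitely many products $C_uC_{w^{-1}}$.
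\end{proof}

Let $\fW$ be the set of $w\in W_a$ that are shortest in $Ww$, and put $\fWf=\fW\cap(\fW)^{-1}$. The antispherical right $\mathcal H$-module has the standard basis $N_z=N_1H_z$, $z\in\fW$. We have $N_1C_y=0$ for $y\notin\fW$. For $y\in\fW$,
\[
\uN_y:=N_1C_y=\sum_zn_{z,y}N_z,\qquad n_{y,y}=1,\qquad n_{z,y}\in v\ZZ_{\geq0}[v]\ \ (z\neq y).
\]
We set $n_{z,y}=0$ for $y\notin\fW$. In terms of ordinary Kazhdan--Lusztig polynomials,
\begin{equation}\label{nP}
n_{z,y}(1)=\sum_{u\in W}(-1)^{\ell(u)}P_{uz,y}(1).
\end{equation}
See \cite{So97}, and \cite{KT02} for the positivity.

Let $\langle\,,\rangle$ be the bilinear form for which the $N_z$ are orthonormal. The adjoint of $C_w$ is $C_{w^{-1}}$. Put $\tau(h)=\langle N_1h,N_1\rangle$ for $h\in\mathcal H$. Then $\tau(C_w)=n_{1,w}$, and this vanishes unless $w\in\fWf$. For $z\in\fW$ and any $y$,
\begin{equation}\label{pairing}
\langle N_1C_y,\uN_z\rangle=\tau(C_yC_{z^{-1}})=\sum_{w\in\fWf}h_{y,z^{-1},w}\,n_{1,w}.
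\end{equation}

\subsection{Perverse coherent sheaves}

Let $\cN\subset\ka$ be the nilpotent cone and $\OO_{\min}$ its minimal non-zero orbit. For $e$ in an orbit $\OO$, write the centralizer as $G_e=Z_e\ltimes U_e$, where $Z_e$ centralizes an $\ksl_2$-triple containing $e$ and $U_e$ is unipotent. An irreducible $Z_e$-module $E$ defines an equivariant vector bundle $\cV_E$ on $\OO$. We have
\[
H^i(\OO,\cV_E)^G=\bigl(H^i(\operatorname{Lie}U_e,\CC)\otimes E\bigr)^{Z_e}.
\]
It follows that
\begin{equation}\label{almostall}
H^\bullet(\OO,\cV_E)^G=0\quad\text{for all but finitely many }E.
\end{equation}

Let $\cI(\OO,E)$ be the simple perverse coherent sheaf extending $\cV_E$ \cite{ArB10}, shifted so that $\cV_E$ lies in degree $0$. It is supported on $\overline\OO$ and is characterized as follows. Along a boundary orbit of codimension $2c$ in $\overline\OO$, its cohomology sheaves vanish in degrees $\geq c$, and its local cohomology vanishes in degrees $\leq c$.

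We need two consequences. Suppose that $\OO\neq\{0\}$, and put $U=\overline\OO\setminus\{0\}$ and $\cI=\cI(\OO,E)$. Then
\begin{equation}\label{trunc1}
H^i(\cN,\cI)=\begin{cases}H^i(U,\cI),& i<\frac12\dim\OO,\\ 0,& i\geq\frac12\dim\OO.\end{cases}
\end{equation}
Suppose also that $U=\OO\cup\OO_{\min}$, with $\dim\OO-\dim\OO_{\min}=2m>0$. If $j:\OO\to U$ is the inclusion, then
\begin{equation}\label{trunc2}
\cI|_U=\tau_{<m}Rj_*\cV_E.
\end{equation}

\begin{theorem}[\cite{LuC,LX88,AB09,Bez06,Bez09}]\label{dictionary}
Let $\OO_w$ be the nilpotent orbit attached by Lusztig to the two-sided cell of $w\in W_a$.
\begin{enumerate}
\item $\OO_{w^{-1}}=\OO_w$ and $\af(w)=|\Delta^+|-\frac12\dim\OO_w$.
\item For $z,z'\in\fW$, we have $z\leq_Rz'$ if and only if $\OO_z\subset\overline{\OO_{z'}}$.
\item There is a bijection $w\mapsto(\OO_w,E_w)$ from $\fWf$ to the set of pairs $(\OO,E)$ as above, and
\[
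n_{1,w}=v^{\af(w)}\sum_{i\geq0}v^i\dim H^i\bigl(\cN,\cI(\OO_w,E_w)\bigr)^G.
\]
\end{enumerate}
\end{theorem}

Part (2) combines the canonical cells of \cite{LX88} with \cite[Theorem 4]{Bez09}. For (3), recall that $n_{1,w}$ is the Poincar\'e polynomial of the costalk at the base point of a simple Iwahori--Whittaker sheaf. The equivalence of \cite{AB09} turns this costalk into invariant cohomology on the Springer resolution. The direct image to $\cN$ is the simple perverse coherent sheaf attached to $w$ \cite{Bez06,Bez09}.

\section{Depth of the Jantzen filtration}

For $\alpha\in\Delta^+$ define
\[
\Theta_\alpha(t)=\sum_{s\in\ZZ}\phi(\rho+sp_\alpha\alpha).
\]

\begin{lemma}\label{theta}
The right-hand side of \eqref{sumformula} equals $d-\sum_{\alpha\in\Delta^+}\Theta_\alpha(t)$.
\end{lemma}

\begin{proof}
For fixed $\alpha\in\Delta$, the solutions $(a,m)$ correspond to the integers $s\geq1$ with $a=b_\alpha+sp_\alpha\geq1$. We use the reflection of \cite[Section 3]{JS25}. Since $\rho-a\alpha=s_\alpha(\rho+sp_\alpha\alpha)$, the corresponding term is $-\phi(\rho+sp_\alpha\alpha)$.

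Let $\alpha>0$. The root $\alpha$ contributes $-\phi(\rho+sp_\alpha\alpha)$ for all $s\geq1$. The root $-\alpha$ contributes $-\phi(\rho-sp_\alpha\alpha)$ for all $s$ with $sp_\alpha>b_\alpha$. Together they give
\[
-\Theta_\alpha(t)+\sum_{0\leq sp_\alpha\leq b_\alpha}\phi(\rho-sp_\alpha\alpha).
\]
If $0<i<b_\alpha$, then $\|\rho-i\alpha\|<\|\rho\|$. Every regular integral weight has norm at least $\|\rho\|$, so $\phi(\rho-i\alpha)=0$. Moreover $\phi(\rho)=1$ and $\phi(\rho-b_\alpha\alpha)=-1$. The finite sum is therefore $0$ if $p_\alpha\mid b_\alpha$, and $1$ otherwise.
\end{proof}

\begin{lemma}\label{thetalimit}
$\Theta_\alpha(t)\to0$ as $t\to1^-$.
\end{lemma}

\begin{proof}
Write $\rho+sp_\alpha\alpha=\rho'+x\alpha$, where $(\rho'|\alpha)=0$ and $x\in\frac12b_\alpha+p_\alpha\ZZ$. Put $t=e^{-\beta}$. Up to a factor tending to $1$, the series $\Theta_\alpha$ is $\sum_xP(x)e^{-c\beta x^2}$. Here $c>0$, and the polynomial $P$ is odd because $\phi$ changes sign under $s_\alpha$. Apply Poisson summation. The zero mode is the integral of an odd function, so it vanishes. The other modes sum to $O(\beta^{-A}e^{-B/\beta})$ for some $A,B>0$.
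\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The module $V$ is free of rank one over the domain $U(\kg\otimes z^{-1}\CC[z^{-1}])$. If an ideal $J$ contains a non-zero vector of conformal weight $n$, it follows that $t^n\chi_V\leq\chi_J\leq\chi_V$. So $\chi_J/\chi_V\to1$ as $t\to1^-$ for every non-zero ideal $J$.

By Lemmas \ref{theta} and \ref{thetalimit}, the left-hand side of \eqref{sumformula} tends to $d$. Its terms are non-negative, and each non-zero term tends to $1$. Hence there are at most $d$ non-zero terms, and passing to the limit shows that there are exactly $d$.
\end{proof}

\begin{coro}\label{chain}
Conditions $(1)$, $(2)$ and $(3)$ of Theorem \ref{main1} are equivalent.
\end{coro}

\begin{proof}
Condition (2) is the ascending chain condition, so (1) implies (2) and (3). Conversely, suppose that $V$ satisfies one of the two chain conditions. Then so does each layer $\cF^r/\cF^{r+1}$. A layer has finite-dimensional weight spaces and a non-degenerate contravariant form, so $U\mapsto U^\perp$ is an order-reversing bijection of its set of submodules. Thus each layer satisfies both chain conditions and has finite length. By Theorem \ref{main2} there are finitely many non-zero layers.
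\end{proof}

\section{A criterion for finite length}

\subsection{Composition multiplicities}

Let $\Lambda$ be the dot-dominant weight in $W_a\circ k\Lambda_0$. Its stabilizer is a finite standard parabolic subgroup $W_I$. Let $x$ be the longest element with $x\circ\Lambda=k\Lambda_0$; this is the element $\tilde y$ of \cite{JS25}. Since $\rho$ is regular dominant, $xW_I\subset\fW$.

The positive real roots orthogonal to $k\Lambda_0+\widehat\rho$ correspond to the $\alpha\in\Delta^+$ with $p_\alpha\mid b_\alpha$. Hence
\[
\nu:=\ell(w_I)=|\Delta^+|-d.
\]
Put $\pi=\sum_{u\in W_I}v^{2\ell(u)}$. If $I\subset\mathcal R(y)$, then
\begin{equation}\label{descent}
C_yC_{w_I}=v^{-\nu}\pi\,C_y,\qquad n_{xu,y}=v^{\ell(u)}n_{x,y}\quad(u\in W_I).
\end{equation}

The composition factors of the modules $M(w\circ\Lambda)$ are the pairwise distinct modules $L(y\circ\Lambda)$ with $I\subset\mathcal R(y)$. The theorem of Kashiwara and Tanisaki \cite{KT00}, in its inverted form, gives $[M(w\circ\Lambda):L(y\circ\Lambda)]=P_{w,y}(1)$ for such $y$. By \eqref{nP}, for $z\in\fW$,
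\begin{equation}\label{KT}
n_{z,y}(1)=\text{the multiplicity of }L(y\circ\Lambda)\text{ in }\sum_{u\in W}(-1)^{\ell(u)}\ch M(uz\circ\Lambda).
\end{equation}
In particular $[V:L(y\circ\Lambda)]=n_{x,y}(1)$. So $V$ has finite length if and only if the set
\[
\mathcal Y=\{y\in\fW:\ I\subset\mathcal R(y),\ n_{x,y}\neq0\}
\]
is finite.

\begin{lemma}\label{Nx}
We have $\uN_x=\sum_{u\in W_I}v^{\ell(u)}N_{xu}=N_{xw_I}C_{w_I}$. Consequently, if $I\subset\mathcal R(y)$, then
\begin{equation}\label{key}
\pi\,n_{x,y}=\tau(C_yC_{x^{-1}})=\sum_{w\in\fWf}h_{y,x^{-1},w}\,n_{1,w}.
\end{equation}
\end{lemma}

\begin{proof}
The alternating sum in \eqref{KT} is either zero or the character of a Weyl module $V^k(\mu)$. Since $\kappa>0$, we have $c_\mu>0$ for $\mu\neq0$. So $L(k\Lambda_0)$ occurs in it only if $z\circ\Lambda=k\Lambda_0$. Thus $n_{z,x}(1)=0$ for $z\notin xW_I$, and then $n_{z,x}=0$ by positivity. Both assertions now follow from \eqref{descent} and \eqref{pairing}.
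\end{proof}

\begin{lemma}\label{dimOx}
$\dim\OO_x=2d$.
\end{lemma}

\begin{proof}
By Theorem \ref{dictionary}(1) we must show that $\af(x)=\nu$. By (C3), $\af(x)\geq\nu$.

For $y=x$ the left-hand side of \eqref{key} is $\pi$, which has constant term $1$. So for some $w$ and $i$, the monomial $v^i$ occurs in $n_{1,w}$ and $v^{-i}$ occurs in $h_{x,x^{-1},w}$. By (C1), $v^{2i}$ then occurs in $\pi$, so $i\leq\nu$. On the other hand $i\geq\af(w)\geq\af(x)$ by Theorem \ref{dictionary}(3) and (C2).
\end{proof}

\subsection{Reduction to the nilpotent cone}

\begin{lemma}\label{degree}
Let $I\subset\mathcal R(y)$ and $w\in\fWf$. If $h_{y,x^{-1},w}\neq0$, then its degree is $\nu$.
\end{lemma}

\begin{proof}
Put $z=(xw_I)^{-1}$. Call $u\in W_a$ \emph{negligible} if $u^{-1}\notin\fW$. By (C2), the $C_u$ with $u$ negligible span a left ideal of $\mathcal H$. By Lemma \ref{Nx},
\begin{equation}\label{clean}
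C_{x^{-1}}\equiv C_{w_I}H_z
\end{equation}
modulo this ideal. By \eqref{descent}, $h_{y,x^{-1},w}$ is therefore divisible by $\pi$. It is symmetric under $v\mapsto v^{-1}$, so its degree is at least $\nu$.

For the opposite bound we use Iwahori-equivariant sheaves on the affine flag variety with Weyl group $W_a$. Let $\cL_u$ and $j_{u!}$ be the simple and the standard perverse sheaves. The polynomial $h_{y,x^{-1},w}$ records the shifts of $\cL_w$ in the convolution $\cL_y*\cL_{x^{-1}}$.

The object $\cL_{w_I}*j_{z!}$ is the extension by zero of the shifted constant sheaf on an orbit of the parahoric subgroup of type $I$. This orbit is affinely embedded, so the object is perverse, and it surjects onto $\cL_{x^{-1}}$. Let $\mathcal K$ be the kernel. By \eqref{clean}, all composition factors of $\mathcal K$ have negligible labels. The same then holds for the perverse cohomology of $\cL_y*\mathcal K$.

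By \eqref{descent}, $\cL_y*\cL_{w_I}$ lies in perverse degrees $\geq-\nu$. Convolution with $j_{z!}$ is left t-exact (see \cite{AB09}), so $\cL_y*\cL_{w_I}*j_{z!}$ also lies in degrees $\geq-\nu$. For $i<-\nu$ we obtain an injection
\[
{}^pH^i(\cL_y*\cL_{x^{-1}})\hookrightarrow{}^pH^{i+1}(\cL_y*\mathcal K).
\]
Since $w$ is not negligible, $\cL_w$ does not occur in these degrees. By symmetry, the degree of $h_{y,x^{-1},w}$ is at most $\nu$.
\end{proof}

\begin{lemma}\label{samecell}
Let $I\subset\mathcal R(y)$ and $w\in\fWf$. If $h_{y,x^{-1},w}\neq0$, then $\af(y)=\af(w)$.
\end{lemma}

\begin{proof}
Consider $T=\tau(C_{w^{-1}}C_yC_{x^{-1}})$. All polynomials below have non-negative coefficients.

By Lemma \ref{degree}, $v^{-\nu}$ occurs in $h_{y,x^{-1},w}$. Also $\tau(C_{w^{-1}}C_w)=\langle\uN_{w^{-1}},\uN_{w^{-1}}\rangle$ has constant term $1$. So $v^{-\nu}$ occurs in $T$.

On the other hand,
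\[
T=\sum_zh_{w^{-1},y,z}\,\tau(C_zC_{x^{-1}}),
\]
and every $z$ that contributes satisfies $I\subset\mathcal R(z)$. For such $z$, equation \eqref{key}, Lemma \ref{degree}, Theorem \ref{dictionary}(3) and (C2) give
\[
\tau(C_zC_{x^{-1}})\in v^{\af(z)-\nu}\ZZ_{\geq0}[v].
\]
Hence some $h_{w^{-1},y,z}$ has degree at least $\af(z)$. By (C1) and (C2), $\af(y)=\af(w^{-1})=\af(w)$.
\end{proof}

For a nilpotent orbit $\OO$, put
\[
\cS(\OO)=\{E:\ H^\bullet(\cN,\cI(\OO,E))^G\neq0\}.
\]

\begin{theorem}\label{criterion}
$V^k(\kg)$ has finite length if and only if $\cS(\OO)$ is finite for every orbit $\OO\subset\overline{\OO_x}$.
\end{theorem}

\begin{proof}
Let $\mathcal X=\{w\in\fWf:\ n_{1,w}\neq0,\ \OO_w\subset\overline{\OO_x}\}$. By Theorem \ref{dictionary}(3), we must show that $\mathcal Y$ is finite if and only if $\mathcal X$ is finite.

Suppose that $\mathcal X$ is finite, and let $y\in\mathcal Y$. By \eqref{key} there is $w\in\fWf$ with $n_{1,w}\neq0$ and $h_{y,x^{-1},w}\neq0$. Then $w^{-1}\leq_Rx$, so $w\in\mathcal X$ by Theorem \ref{dictionary}(2). By Lemmas \ref{samecell} and \ref{locfin}, each $w$ arises from only finitely many $y$. So $\mathcal Y$ is finite.

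Suppose that $\mathcal Y$ is finite, and let $w\in\mathcal X$. By Theorem \ref{dictionary}(2), $w\leq_Lx^{-1}$. By positivity, $C_w$ then occurs in $C_zC_{x^{-1}}$ for some $z$. Since $C_{w_I}C_{x^{-1}}=v^{-\nu}\pi\,C_{x^{-1}}$, it occurs in $C_yC_{x^{-1}}$ for some $C_y$ occurring in $C_zC_{w_I}$. This $y$ satisfies $I\subset\mathcal R(y)$, and \eqref{key} shows that $n_{x,y}\neq0$. Thus $y\in\mathcal Y$. Each product $C_yC_{x^{-1}}$ has finitely many terms, so $\mathcal X$ is finite.
\end{proof}

\section{Types $\mathsf A_1$, $\mathsf A_2$ and $\mathsf G_2$}

We begin with a statement valid in all types.

\begin{lemma}\label{small}
The sets $\cS(\{0\})$ and $\cS(\OO_{\min})$ are finite.
\end{lemma}

\begin{proof}
The first set contains only the trivial module. For $\OO=\OO_{\min}$ we have $\overline\OO\setminus\{0\}=\OO$, so the claim follows from \eqref{trunc1} and \eqref{almostall}.
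\end{proof}

\begin{lemma}\label{ranktwo}
If $G$ is of type $\mathsf A_1$, $\mathsf A_2$ or $\mathsf G_2$, then $\cS(\OO)$ is finite for every $\OO$.
\end{lemma}

\begin{proof}
The claim is clear when $Z_e$ is finite. By Lemma \ref{small}, the only remaining case is the $8$-dimensional orbit $\OO=\widetilde A_1$ of $\mathsf G_2$. Here $Z_e=SL_2$, and $U=\overline\OO\setminus\{0\}=\OO\cup\OO_{\min}$ with $m=1$. Let $E$ be the $n$-th symmetric power of $\CC^2$. By \eqref{trunc1} and \eqref{trunc2}, it suffices to show that $H^\bullet(U,j_*\cV_E)^G=0$ for large $n$.

Let $Y$ be the minimal nilpotent orbit of $\mathfrak{so}_7$. By \cite{LS88}, the projection $\mathfrak{so}_7\to\ka$ identifies $\overline Y$ with the normalization of $\overline\OO$, and this map is bijective. It gives a finite map $\sigma:Y\to U$ that is an isomorphism over $\OO$.

The variety $Y$ consists of the non-zero bivectors $u\wedge u'$ spanning an isotropic plane in $\CC^7$. So it is a $\Gm$-bundle over the Grassmannian $B$ of isotropic planes. Let $\mathcal T$ be the dual of the tautological bundle on $B$. Under $Z_e$, the space $\CC^7$ is the sum of two copies of $\CC^2$ and a non-degenerate fixed subspace of dimension three. The latter contains no isotropic plane. Hence $Z_e$ acts irreducibly on the fibre of $\mathcal T$ at $e$, and $\cV_E=S^n\mathcal T|_\OO$.

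Since $Y$ is smooth and $Y\setminus\OO$ has codimension two, $j_*\cV_E=\sigma_*S^n\mathcal T$. Therefore
\[
H^\bullet(U,j_*\cV_E)=\bigoplus_{i\in\ZZ}H^\bullet\bigl(B,S^n\mathcal T\otimes(\det\mathcal T)^{i}\bigr).
\]
By Bott's theorem, the $i$-th summand is zero or an irreducible $SO_7$-module with infinitesimal character $(n+i+\frac52,\,i+\frac32,\,\frac12)$. An irreducible $SO_7$-module with a non-zero $\mathsf G_2$-invariant has highest weight $(c,c,c)$ \cite{Kr79}, and so has infinitesimal character $(c+\frac52,c+\frac32,c+\frac12)$. These triples must agree up to order and signs. The entry $\frac12$ forces $c=0$. Then $n+1$ is a difference of two numbers of absolute value at most $\frac52$, so $n\leq4$.
\end{proof}

\section{The other types}

In this section $G$ is not of type $\mathsf A_1$, $\mathsf A_2$ or $\mathsf G_2$.

\subsection{Orbits covering the minimal orbit}

The orbits $\OO$ that cover $\OO_{\min}$ in the closure order are listed below. In classical types we omit the parts equal to $1$, and a partition is listed only when it occurs. For $\mathfrak{so}_8$, the partition $[2^4]$ gives two orbits, each with $\kk=\ksl_2$.
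\[
\begin{array}{c|cccccccc}
\ka&\ksl_n&\mathfrak{sp}_{2n}&\mathfrak{so}_n&\mathfrak{so}_n&\mathsf E_6&\mathsf E_7&\mathsf E_8&\mathsf F_4\\ \hline
\OO&[2^2]&[2^2]&[3]&[2^4]&2A_1&2A_1&2A_1&\widetilde A_1\\
\kk&\ksl_{n-2}&\mathfrak{sp}_{2n-2}&\ksl_2&\mathfrak{so}_{n-4}&\mathsf A_5&\mathsf D_6&\mathsf E_7&\mathsf C_3
\end{array}
\]
Each has the following description. Let $(e',h',f')$ be the $\ksl_2$-triple of the highest root of $\ka$, and let $Z'$ be its centralizer in $G$. Then $\kk$ is a simple ideal of $\operatorname{Lie}Z'$. The triple $(e'',h'',f'')$ of the highest root $\theta$ of $\kk$ belongs to a long root of $\ka$, and
\[
e=e'+e''\in\OO,\qquad h=h'+h''.
\]

Let $\OO''$ be the minimal orbit of $\kk$, of dimension $2m$. The singularity of $\overline\OO$ along $\OO_{\min}$ is that of $\overline{\OO''}$ at the origin \cite{KP81,KP82,FJLS17}. In particular, if $S=e'+\ka^{f'}$ is the Slodowy slice, then $S\cap\overline\OO$ is irreducible of dimension $2m$. It contains $e'+\overline{\OO''}$, so
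\[
S\cap\overline\OO=e'+\overline{\OO''},\qquad X:=S\cap\OO=e'+\OO''.
\]

The group $Z'$ lies in the connected centralizer of $h'$, so it preserves $\OO''$. It acts transitively on $X$. The stabilizer of $e$ is $Z''\ltimes U''$, where $Z''$ centralizes both triples. The Lie algebra $\ku$ of $U''$ is the sum of the positive eigenspaces of $h''$ in $\kk$. It is the nilradical of a parabolic subalgebra of $\kk$. Its roots are $\theta$ and $m-1$ pairs $\{\alpha,\theta-\alpha\}$, and $h''$ takes the value $1$ on each member of a pair.

We take $Z_e$ to be the centralizer of the diagonal triple. Then $Z''\subset Z_e$ and $U''\subset U_e$.

\begin{lemma}\label{manyE}
Infinitely many irreducible $Z_e$-modules $E$ satisfy $(H^m(\ku,\CC)\otimes E)^{Z''}\neq0$.
\end{lemma}

\begin{proof}
The eigenspaces of $h'$ for the eigenvalues $\pm1$ generate $\ka$, so $e''$ acts non-trivially on them. Since $e''$ is a long root vector, $h''$ has only the eigenvalues $0,\pm1$ there. So $\ka$ contains $\CC^2\otimes\CC^2$ as a module over the two commuting copies of $\ksl_2$. This module has a non-zero vector invariant under the diagonal copy. Hence $\dim Z_e>\dim Z''$.

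Thus $Z_e/Z''$ is an affine variety of positive dimension. We have $H^m(\ku,\CC)\neq0$, because $\ku$ is nilpotent of dimension $2m-1\geq m$. The $Z_e$-module induced from $H^m(\ku,\CC)$ is therefore infinite-dimensional. It has finite multiplicities, so Frobenius reciprocity gives the claim.
\end{proof}

\begin{lemma}\label{kostant}
Let $F$ be a finite-dimensional $\kk$-module. All eigenvalues of $h''$ on $H^m(\ku,F)$ are at most $-(m+1)$. If $F$ is trivial, they are equal to $-(m+1)$.
\end{lemma}

\begin{proof}
We may assume that $F$ is irreducible, of highest weight $\lambda$. By Kostant's theorem \cite{Ko61}, $H^m(\ku,F)$ is a sum of irreducible modules over the centralizer of $h''$, with highest weights
\[
w\lambda-\sum_{\alpha\in\Phi_w}\alpha,\qquad\Phi_w=\{\alpha>0:w^{-1}\alpha<0\}.
\]
Here $\Phi_w$ consists of $m$ roots of $\ku$. If $w^{-1}\theta>0$, then $\Phi_w$ contains at most one member of each pair, so it has fewer than $m$ elements. Hence $\theta\in\Phi_w$. The eigenvalue of $h''$ is then $\langle\lambda,w^{-1}\theta^\vee\rangle-(m+1)$, and the first term is non-positive.
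\end{proof}

\subsection{Infinitely many invariant classes}

Put $U=\overline\OO\setminus\{0\}=\OO\cup\OO_{\min}$, and let $j:\OO\to U$ be the inclusion.

\begin{lemma}\label{section}
If $(H^m(\ku,\CC)\otimes E)^{Z''}\neq0$, then $H^0(U,R^mj_*\cV_E)^G\neq0$.
\end{lemma}

\begin{proof}
Let $G\times\Gm$ act on $\ka$ by $(g,t)y=t^{-2}\operatorname{Ad}(g)y$, and regard $h,h',h''$ as cocharacters of $G$. The stabilizer of $e$ is generated by $G_e$ and the elements $(h(t),t)$. Letting the latter act trivially on $E$ makes $\cV_E$ equivariant under $G\times\Gm$.

The one-parameter group $\varrho(t)=(h'(t),t)$ fixes $e'$, preserves $S$ and commutes with $Z'$. It has positive weights on the maximal ideal $\mathfrak m\subset\CC[S]$ of $e'$, and on $\operatorname{Lie}U_{e'}$.

The action map $G\times S\to\ka$ is smooth, and $S\cap U=S\cap\overline\OO$ is affine. By flat base change, the restriction of $R^mj_*\cV_E$ to $S$ is the $\CC[S]$-module
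\[
M=H^m(X,\cV_E|_X).
\]
Consider the subsheaf of $R^mj_*\cV_E$ annihilated by the ideal of $\OO_{\min}$. It is an equivariant quasi-coherent sheaf on $\OO_{\min}$. Its fibre at $e'$ is
\[
M_0=\{u\in M:\mathfrak mu=0\},
\]
a representation of the stabilizer of $e'$. It suffices to find a non-zero vector of $M_0$ fixed by $G_{e'}=Z'\ltimes U_{e'}$.

For an irreducible $Z'$-module $F$, homogeneity of $X$ gives
\[
\operatorname{Hom}_{Z'}(F,M)=\bigl(H^m(\ku,F^*)\otimes E\bigr)^{Z''}.
\]
The element $h''(t)\varrho(t)=(h(t),t)$ fixes $e$ and acts trivially on $E$. So the $\varrho$-weights on the left-hand side are the $h''$-weights on $H^m(\ku,F^*)$ on the right-hand side. (For $H^0$ and $E=\CC$, this convention gives linear functions on $\OO''$ the weight $2$, as required.)

By Lemma \ref{kostant}, all $\varrho$-weights of $M$ are at most $-(m+1)$. The subspace $M^{Z'}$, which is non-zero by hypothesis, has weight exactly $-(m+1)$. Since $\mathfrak m$ raises weights, $M^{Z'}\subset M_0$. Since $\operatorname{Lie}U_{e'}$ raises weights in $M_0$, it annihilates $M^{Z'}$. So $M^{Z'}$ is fixed by $G_{e'}$.
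\end{proof}

\begin{theorem}\label{infinite}
If $\OO$ covers $\OO_{\min}$, then $\cS(\OO)$ is infinite.
\end{theorem}

\begin{proof}
Put $\cI=\cI(\OO,E)$. By \eqref{trunc2} there is a distinguished triangle
\[
\cI|_U\to Rj_*\cV_E\to\tau_{\geq m}Rj_*\cV_E\to.
\]
It gives an exact sequence
\[
H^m(\OO,\cV_E)^G\to H^0(U,R^mj_*\cV_E)^G\to H^{m+1}(U,\cI)^G.
\]
The first term vanishes for all but finitely many $E$, by \eqref{almostall}. The second is non-zero for infinitely many $E$, by Lemmas \ref{manyE} and \ref{section}. So the third is non-zero for infinitely many $E$.

Finally $\dim\OO_{\min}\geq4$, so $m+1<m+\frac12\dim\OO_{\min}=\frac12\dim\OO$. By \eqref{trunc1}, the third term equals $H^{m+1}(\cN,\cI)^G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
If $V$ is simple, all four conditions hold. So assume that $V$ is not simple. Then $\kappa\in\QQ_{>0}$, and $d>0$ by Theorem \ref{main2}. By Corollary \ref{chain}, it remains to prove that (1) and (4) are equivalent.

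If $\kg$ is of type $\mathsf A_1$, $\mathsf A_2$ or $\mathsf G_2$, then so is $G$, and (1) holds by Theorem \ref{criterion} and Lemma \ref{ranktwo}.

Let $\kg$ be of any other type. Recall that $\dim\OO_x=2d$ by Lemma \ref{dimOx}. If $2d\leq\dim\OO_{\min}$, then $\OO_x=\OO_{\min}$, and (1) holds by Theorem \ref{criterion} and Lemma \ref{small}. If $2d>\dim\OO_{\min}$, then $\overline{\OO_x}$ contains an orbit covering $\OO_{\min}$, and (1) fails by Theorems \ref{criterion} and \ref{infinite}. By Lemma \ref{values}, the first alternative occurs exactly in case (4)(c).
\end{proof}

\section{Principal $W$-algebras}

Let $\kg$ be simply-laced, let $\kappa\in\QQ_{>0}$, and let $L_1$ be the basic representation of $\widehat\kg$. For a subquotient $M$ of a Weyl module of level $k$, define
\[
\Phi(M)=(M\otimes L_1)^{\kg[z]},
\]
graded by total conformal weight.

The diagonal action has positive shifted level $\kappa+1$. So the generalized eigenvalues of its Sugawara operator $L_0$ are non-negative, and $\Phi(M)$ is the generalized eigenspace for the eigenvalue $0$. In particular $\Phi$ is exact.

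\begin{lemma}\label{faithful}
For dominant $\lambda\in Q$, the functor $\Phi$ does not kill the simple quotient of $V^k(\lambda)$.
\end{lemma}

\begin{proof}
Let $\mu\in Q$ be dominant. The module $V^k(\mu)\otimes L_1$ is induced from $E_\mu\otimes L_1$, so it is filtered by Weyl modules of level $k+1$. Among these only the vacuum module has $L_0$-eigenvalue $0$. Hence $\Phi(V^k(\mu))\cong(E_\mu\otimes L_1)^\kg$ as graded spaces. By the lattice realization of $L_1$, the lowest degree of this space is $c_\mu+\frac12\|\mu\|^2$.

Suppose that the simple quotient of $V^k(\mu)$ occurs in the radical of $V^k(\lambda)$. Then $c_\mu>c_\lambda$. By \cite{KK79}, $\mu+\rho$ is obtained from $\lambda+\rho$ by steps
\[
\xi\mapsto\xi'=\xi-a\alpha,\qquad a=(\xi|\alpha)+n\kappa>0,\quad n\geq0.
\]
In such a step $s_\alpha\xi'=\xi+n\kappa\alpha$, so $\xi$ lies on the segment from $\xi'$ to $s_\alpha\xi'$. Thus $\lambda+\rho$ lies in the convex hull of $W(\mu+\rho)$. It follows that $\mu-\lambda$ is a non-negative combination of positive roots, and so $\|\mu\|\geq\|\lambda\|$.

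By exactness, $\Phi$ of the radical therefore lies in degrees greater than $c_\lambda+\frac12\|\lambda\|^2$. The lowest component of $\Phi(V^k(\lambda))$ survives in the simple quotient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Feigin--Frenkel duality exchanges $p/q$ and $q/p$, and it holds at every non-critical level (see \cite[Section 4]{KMP26}). So we may assume that $p<q$. Put $\kappa=p/(q-p)$. Then $\ell+\hv=\kappa/(\kappa+1)$, and $\mathcal W^\ell(\kg)\cong\Phi(V^k(\kg))$ by \cite[Main Theorem 2]{ACL19}.

Since $p\geq2$, Theorem \ref{main1} gives an infinite strictly increasing chain of ideals $J_1\subset J_2\subset\cdots$ in $V^k(\kg)$. Each $\Phi(J_i)$ is an ideal of $\mathcal W^\ell(\kg)$. By exactness and Lemma \ref{faithful}, these ideals are strictly increasing. Their union is not finitely generated.
\end{proof}

\appendix

\section{Values of $d$}

Let $\hv_G$ be the dual Coxeter number of $G$. Recall that $\dim\OO_{\min}=2(\hv_G-1)$.

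\begin{lemma}\label{values}
Assume that $d>0$ and that $\kg$ is not of type $\mathsf A_1$, $\mathsf A_2$ or $\mathsf G_2$. Then $d\leq\hv_G-1$ if and only if $\kg$ is of type $\mathsf B_n$ $(n\geq2)$, $\mathsf C_3$ or $\mathsf F_4$, and $\kappa=1/q$ with $q$ odd.
\end{lemma}

\begin{proof}
Let $n_i$ be the number of $\alpha\in\Delta^+$ with $b_\alpha=i$. This is the number of positive coroots of height $i$, so $n_1\geq n_2\geq\cdots$.

Suppose that $p\geq2$. Since $p\mid p_\alpha$, we have $|\Delta^+|-d\leq\sum_in_{ip}\leq\sum_in_{2i}$. Hence
\[
d\geq n_1+n_3+n_5+\cdots\geq\tfrac12|\Delta^+|.
\]
The relevant values, according to the type of $G$, are as follows.
\[
\begin{array}{c|cccccccc}
G&\mathsf A_n&\mathsf B_n&\mathsf C_n&\mathsf D_n&\mathsf E_6&\mathsf E_7&\mathsf E_8&\mathsf F_4\\ \hline
|\Delta^+|&n(n+1)/2&n^2&n^2&n(n-1)&36&63&120&24\\
\hv_G-1&n&2n-2&n&2n-3&11&17&29&8
\end{array}
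\]
So $\frac12|\Delta^+|>\hv_G-1$, except in types $\mathsf A_3$ and $\mathsf B_2=\mathsf C_2$. In these two types $n_1+n_3$ equals $4$ and $3$, while $\hv_G-1$ equals $3$ and $2$. Thus $d>\hv_G-1$ whenever $p\geq2$.

Suppose that $p=1$. Since $d>0$, we have $r^\vee=2$ and $q$ is odd. Then $G$ has the type dual to that of $\kg$, and $d$ is the number of short positive roots with $b_\alpha$ odd.
\begin{enumerate}
\item For $\kg$ of type $\mathsf B_n$, these values of $b_\alpha$ are $1,3,\dots,2n-1$. So $d=n=\hv_G-1$.
\item For $\kg$ of type $\mathsf C_n$, the short roots give the values $j\pm i$ with $1\leq i<j\leq n$. So $d=2\lfloor n^2/4\rfloor$, which is at most $2n-2$ exactly when $n\leq3$.
\item For $\kg$ of type $\mathsf F_4$, the short roots give $1,1,2,3,4,5,5,6,7,9,10,11$. So $d=8=\hv_G-1$.\qedhere
\end{enumerate}
\end{proof}

\end{document}
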